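\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\I}{\mathbb I}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mp}{\mathfrak M^+(\Omega,\delta^s)}
\newcommand{\Ld}{L^1(\Omega,\delta^s)}
\newcommand{\uu}{\underline u}
\newcommand{\uv}{\underline v}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\one}{\mathbf 1}

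\begin{document}

\title[Fractional Lane-Emden systems with measures]{Multiplicity of solutions to fractional Lane-Emden systems with measure data in the whole superlinear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^N$ be a bounded $C^2$ domain, $s\in(0,1)$, $N>2s$, and let $\mu,\nu$ be nonnegative measures, not both zero. Denote by $\la^*$ the threshold of solvability of
$$(-\Delta)^su=v^p+\la\mu,\quad (-\Delta)^sv=u^q+\la\nu\quad\text{in }\Om,\qquad u=v=0\quad\text{in }\R^N\setminus\Om.$$
For $0<\la<\la^*$ we prove that the system has more than one positive weak solution if and only if $pq>1$. There is no upper bound on $p,q>0$ and no further condition on the data. Below the critical hyperbola, the second solution has finite energy relative to the minimal one. On and above the Serrin curve there is a continuum of solutions which are unbounded in every open subset of $\Om$, even when $\la=0$. We also prove uniqueness at $\la=\la^*$ for bounded data, and for all measures in a subcritical range.
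\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This article is concerned with the number of solutions of the system
\begin{equation}\label{S}\left\{\begin{aligned}
(-\Delta)^su&=v^p+\la\mu&&\text{in }\Om,\\
(-\Delta)^sv&=u^q+\la\nu&&\text{in }\Om,\\
u,v&\ge0&&\text{in }\Om,\\
u=v&=0&&\text{in }\R^N\setminus\Om.
\end{aligned}\right.\end{equation}
Here $\Om\subset\R^N$ is a bounded $C^2$ domain, $s\in(0,1)$, $N>2s$, $\la\ge0$, and $\mu,\nu$ are nonnegative Radon measures on $\Om$, not both zero. By symmetry we always assume $0<p\le q$. The fractional Laplacian is
$$(-\Delta)^su(x)=a_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,$$
with the usual normalizing constant $a_{N,s}$.

For $s=1$, existence and a priori estimates with measure data are due to Bidaut-V\'eron and Yarur \cite{BVY}. When the data are functions, existence and multiplicity were studied by Han and Liu \cite{HL} and by dos Santos \cite{dS1,dS2}. Their multiplicity results are variational and do not go beyond the critical hyperbola.

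In the nonlocal case, Leite and Montenegro \cite{LM} treated $\la=0$. For $pq>1$ they found a positive continuous solution when $(p,q)$ lies below the critical hyperbola, that is, when
\begin{equation}\label{sub}
\frac1{p+1}+\frac1{q+1}>\frac{N-2s}{N}.
\end{equation}
They also showed that there is none in a smooth star-shaped domain when \eqref{sub} fails. The system with measures was investigated by Bhakta and Nguyen \cite{BN}. Put
$$N_s:=\frac{N+s}{N-s},\qquad \kappa:=q\,\frac{p+1}{q+1}.$$
They constructed the minimal solution for $\kappa<N_s$. In \cite[Theorem 1.4]{BN} they obtained a second solution under three restrictions: $1<p\le q<N_s$, the data lie in $L^r(\Om)$ with $r>\frac N{2s}$, and the data are small. For a single nonlocal equation with a subcritical power and measure data, Huynh and Nguyen \cite{HN} proved multiplicity below the threshold and uniqueness at the threshold; see also Naito and Sato \cite{NS} for $s=1$.

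Singular weak solutions have mostly been constructed for the single equation $(-\Delta)^su=u^p$. Solutions which blow up on a prescribed closed set are known when $p$ equals or slightly exceeds $\frac N{N-2s}$, by work of Pacard \cite{P} and Chen and Lin \cite{CL} for $s=1$, and of Ao, Chan, Gonz\'alez and Wei \cite{ACGW} and Chan and DelaTorre \cite{CD} for $s<1$. For $s=1$, solutions with boundary singularities were found in \cite{DMP}, and for wider ranges of exponents in the recent papers \cite{AKW,SZ}. These works glue together singular model solutions.

We remove all three restrictions of \cite[Theorem 1.4]{BN}. We show that multiplicity holds for all superlinear exponents, on both sides of the critical hyperbola, for all measures, and up to the threshold of existence.

\smallskip
Some notation is needed for the statements. Let $\de(x)=\operatorname{dist}(x,\partial\Om)$, and let $\Mp$ be the cone of nonnegative Radon measures $\omega$ on $\Om$ with $\|\omega\|_{\de}:=\int_\Om\de^s\,d\omega<\infty$. We always take $\mu,\nu\in\Mp$. We write $L^t(\Om,\de^s)$ for $L^t(\Om,\de^sdx)$. The Green kernel of $(-\Delta)^s$ in $\Om$ is $G$, and $\G[\omega](x)=\int_\Om G(x,y)\,d\omega(y)$.

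\begin{definition}(Weak solution)
A pair of nonnegative functions $u,v\in L^1(\Om)$ is a weak solution of \eqref{S} if $v^p,u^q\in\Ld$ and
\begin{equation}\label{int}
u=\G[v^p+\la\mu],\qquad v=\G[u^q+\la\nu]\qquad\text{a.e. in }\Om.
\end{equation}
\end{definition}

This is the notion used in \cite{BN}; see \cite[Definition 1.1 and Remark 1.2]{BN} for the equivalent formulation with test functions. Set
$$\la^*:=\sup\{\la\ge0:\ \eqref{S}\text{ has a weak solution}\}.$$

\begin{remark}\label{r:pos}
Let $pq>1$. Then $\la^*>0$ whenever $\G[\mu+\nu]$ is bounded, for instance if $\mu,\nu\in L^r(\Om)$ with $r>\frac N{2s}$. If $\kappa<N_s$, then $\la^*>0$ exactly when $\G[\mu]\in L^q(\Om,\de^s)$, and this is automatic if $q<N_s$ (compare \cite[Theorem 1.3]{BN}). Short proofs are included in Section 3.
\end{remark}

Our main result is the following.

\begin{theorem}\label{t:main}(Second solution)
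Let $pq>1$ and $\mu,\nu\in\Mp$. Then $\la^*<\infty$, and \eqref{S} has a minimal weak solution $(\uu,\uv)$ for each $\la\in[0,\la^*]$. For every $\la\in[0,\la^*)$ it has a second weak solution $(u,v)$, and for some $c>0$
$$u\ge\uu+c\de^s,\qquad v\ge\uv+c\de^s\qquad\text{a.e. in }\Om.$$
\end{theorem}

Neither the condition $pq>1$ nor the condition $\la<\la^*$ can be dropped.

\begin{theorem}\label{t:uniq}(Uniqueness)
System \eqref{S} has at most one weak solution in each of the following cases:

(i) $pq\le1$ and $\la>0$;

(ii) $pq>1$, $\la=\la^*$ and $\G[\mu+\nu]\le C\de^s$ (for instance, $\mu,\nu\in L^\infty(\Om)$);

(iii) $pq>1$, $\la=\la^*>0$ and $\kappa<N_s$.
\end{theorem}

In particular, in the range $1<p\le q<N_s$ of \cite{BN} and for arbitrary measures, there are at least two solutions if $\la<\la^*$, exactly one if $\la=\la^*$, and none if $\la>\la^*$.

Theorem \ref{t:main} follows from two more precise results, whose ranges together cover the region $pq>1$.

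\begin{theorem}\label{t:var}(Solution of finite relative energy)
Assume $pq>1$, \eqref{sub} and $0\le\la<\la^*$. Then \eqref{S} has a weak solution $(u,v)\ne(\uu,\uv)$ such that
\begin{equation}\label{energy}
\int_\Om(u^q-\uu^q)(u-\uu)\,dx=\int_\Om(v^p-\uv^p)(v-\uv)\,dx<\infty.
\end{equation}
If $\G[\mu+\nu]$ is bounded, then so are $u$ and $v$.
\end{theorem}

\begin{theorem}\label{t:sing}(Singular solutions)
Assume $\kappa\ge\frac N{N-2s}$ and $0\le\la<\la^*$. Then \eqref{S} has a continuum of weak solutions $(u,v)$ such that $u$ and $v$ are essentially unbounded in every nonempty open subset of $\Om$.
\end{theorem}

Here ``continuum'' refers to cardinality. By \cite{LM}, the last assertion of Theorem \ref{t:var} is false without \eqref{sub}, already for $\la=0$ in a ball. Theorem \ref{t:sing} shows that this obstruction of Pohozaev type does not apply to weak solutions. We do not decide whether uniqueness holds at $\la^*$ for singular data when $\kappa\ge N_s$.

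The two existence proofs are unrelated. For Theorem \ref{t:var} we use the dual variational method (see \cite{CvV}) in a Musielak-Orlicz space built from $\uu$. The minimal solution may have infinite energy, the linearized problem need not be compact, and $p$ may be less than $1$. These difficulties are overcome by a convexity property of the composed nonlinearity (Lemma \ref{l:conv}). It gives the strict stability of $(\uu,\uv)$. It also replaces the Ambrosetti-Rabinowitz condition, through a comparison of energies along a curve in the spirit of Jeanjean \cite{J}.

Theorem \ref{t:sing} uses neither a model solution nor a linear theory. We start from a strict supersolution and redistribute part of its defect into many small concentrated sources. The nonlinearity then reproduces a fixed fraction of their mass, so the defect decreases by a fixed factor while the supersolution hardly moves in the weak topology. Baire's theorem concludes the argument. This scheme is borrowed from convex integration, as in De Lellis and Sz\'ekelyhidi \cite{DS}; concentrated building blocks appear there, for example, in \cite{MS}.

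Section 2 contains the linear estimates. The minimal solution and its stability are treated in Section 3. Theorems \ref{t:uniq} and \ref{t:var} are proved in Sections 4 and 5, and Theorems \ref{t:sing} and \ref{t:main} in Section 6. The operator enters only through the facts in Section 2, which are classical for $-\Delta$. So all the results also hold for $s=1$ and $N\ge3$.

\smallskip
{\bf Notations:} We put $\ga:=N-2s$ and $\I[\phi]:=|\cdot|^{-\ga}*\phi$. The letters $c,C$ stand for positive constants whose values may change. Inequalities between functions hold a.e. Integrals without a domain are taken over $\Om$, or over $\R^N$ for functions defined there.

\section{Estimates on the Green kernel}

We use the following known estimates, see \cite{CS} and \cite{BKN} (for $N=1$ they follow from the explicit Green function of an interval):
\begin{gather}
c\le\frac{G(x,y)}{\min\{|x-y|^{-\ga},\ \de(x)^s\de(y)^s|x-y|^{-N}\}}\le C,\label{G1}\\
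G(x,y)\le C\de(y)^s|x-y|^{s-N},\qquad \de(x)^sG(x,y)\le C\de(y)^s|x-y|^{-\ga},\label{G2}\\
G(x,y)G(y,z)\le CG(x,z)\big(|x-y|^{-\ga}+|y-z|^{-\ga}\big),\label{G3}\\
|\nabla_yG(x,y)|\le C\,G(x,y)/\min\{|x-y|,\de(y)\}.\label{G4}
\end{gather}
The operator $\G:\Ld\to L^1(\Om)$ is compact, and
\begin{equation}\label{hopf}
\G[1]\le C\de^s,\qquad \G[\omega]\ge c\|\omega\|_\de\,\de^s\quad\text{for every measure }\omega\ge0;
\end{equation}
see \cite{CV} and \eqref{G1}. We begin with a form of Kato's inequality.

\begin{lemma}\label{l:mp}
Let $e\in\Ld$ and $\omega\in\Mp$. If $e\le0$ on $\{\G[e]>\G[\omega]\}$, then $\G[e]\le\G[\omega]$.
\end{lemma}

\begin{proof}
Write $\G=\int_0^\infty P_t\,dt$, where $P_t$ is the symmetric sub-Markov semigroup of the Dirichlet problem. Put $y=\G[e]-\G[\omega]$, $E=\{y>0\}$ and $\eta=\G[1]$. From $y-P_ty\le\int_0^tP_\tau e\,d\tau$ we get
$$y^+-P_ty^+\le\one_E\int_0^tP_\tau e\,d\tau.$$
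Multiplying by $\eta/t$ and integrating gives
$$\frac1t\int_0^t\!\!\int y^+P_\tau1\,dx\,d\tau\le\frac1t\int_0^t\!\!\int_E\eta\,P_\tau e\,dx\,d\tau.$$
Since $P_t\eta\le\eta$, the semigroup is contractive on $L^1(\Om,\eta\,dx)$, and it is strongly continuous there by density of $L^2(\Om)$. Letting $t\to0$, we find $\int y^+\le\int_Ee\eta\le0$.
\end{proof}

The next lemma refines estimates from \cite{BVY} and \cite[Section 2]{BN}.

\begin{lemma}\label{l:power}
Let $\omega\in\Mp$, $W=\G[\omega]$ and $0<t<N_s$. The constants below may depend on $\omega$.

(i) If $0\le\theta\le\min\{t,1\}$ and $t-\theta<N_s-1$, then $\G[W^t]\le CW^\theta$. In particular $W^t\in\Ld$.

(ii) If $t\ge1$, then $\G[W^t]\le\eps W+C_\eps\de^s$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Fix $x$ and let $j_t(R)$ be the integral of $G(x,y)W(y)^t$ over $\{y\in\Om:R/2\le|x-y|<R\}$. Suppose $t\ge1$ and set $a=(N-s)(t-1)<2s$. By Jensen's inequality and \eqref{G2},
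$$W(y)^t\le C\int G(y,z)|y-z|^{-a}\,d\omega(z).$$
We bound $G(x,y)G(y,z)$ either by \eqref{G3}, or by $CR^{s-N}\de(z)^s|y-z|^{-\ga}$, which follows from \eqref{G2}. Integration in $y$ gives
$$j_t(R)\le CR^{2s-a}\min\{W(x),R^{s-N}\}.$$
For $t<1$, H\"older's inequality gives $j_t(R)\le CR^{2s(1-t)}j_1(R)^t$. In both cases
$$j_t(R)\le CR^{2s-(N-s)(t-\theta)}W(x)^\theta,$$
and the exponent of $R$ is positive. Summing over dyadic $R$ proves the estimate in (i). The integrability follows from it, with $\theta=\min\{t,1\}$, and from \eqref{hopf}.

For (ii), take $\theta=1$. The region $|x-y|<R_0$ contributes at most $\eps W(x)$ if $R_0$ is small. Outside it, $G(x,y)\le CR_0^{-N}\de(x)^s\de(y)^s$.
\end{proof}

The last two lemmas concern concentrated sources and are needed in Section 6.

\begin{lemma}\label{l:near}
Let $r\ge0$, $m>0$ and $0<\eta\le1$. If $0\le\phi\le Mm(r+|x|)^{-N}$ in $\R^N$ and $\int\phi\le\eta m$, then
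$$\I[\phi]\le C(N,s,M)\,\eta^{2s/N}\,m(r+|x|)^{-\ga}.$$
\end{lemma}

\begin{proof}
Let $\rho=r+|x|$ and $\tau=\eta^{1/N}/2$. The ball $B(x,\tau\rho)$ contributes at most $Cm\rho^{-N}(\tau\rho)^{2s}$ to $\I[\phi](x)$. Its complement contributes at most $\eta m(\tau\rho)^{-\ga}$.
\end{proof}

\begin{lemma}\label{l:far}
Let $K\subset\Om$ be compact. For small $d>0$, let $Z_d\subset d\mathbb Z^N$ be such that the balls $B_z=B(z,d/2)$, $z\in Z_d$, lie in $K$. Let $\phi_z\ge0$ vanish outside $B_z$ and satisfy $\int\phi_z\le Cd^N$ and $\phi_z\le Cd^N|x-z|^{-N}$. Assume that $\sum_z\phi_z$ converges weakly, as measures on $K$, to $\phi\in L^\infty(K)$ as $d\to0$. Then, uniformly in $\Om$,
$$\sum_{z\in Z_d}\one_{\Om\setminus B_z}\G[\phi_z]=\G[\phi]+o(1)\de^s.$$
\end{lemma}

\begin{proof}
Fix a small $\tau>0$ and a Lipschitz function $\zeta$ with $\one_{B(0,\tau)}\le\zeta\le\one_{B(0,2\tau)}$. Split the kernel into $G(x,y)\zeta(x-y)$ and $G(x,y)(1-\zeta(x-y))$.

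The first part contributes only if $\operatorname{dist}(x,K)\le2\tau$, and then $\de(x)\ge c$. By Lemma \ref{l:near} with $r=0$, for $d<\tau$ its contribution to the left side is at most
$$C\sum_{d/2\le|x-z|\le3\tau}d^N|x-z|^{-\ga}\le C\tau^{2s}.$$
Its contribution to $\G[\phi]$ is also at most $C\tau^{2s}$.

By \eqref{G1} and \eqref{G4}, the functions $y\mapsto\de(x)^{-s}G(x,y)(1-\zeta(x-y))$, $x\in\Om$, form a relatively compact subset of $C(K)$. Weak convergence of measures is uniform on such a set. Let $d\to0$ and then $\tau\to0$.
\end{proof}

\section{Construction and stability of the minimal solution}

A \emph{supersolution} is a pair of nonnegative, a.e. finite functions satisfying \eqref{int} with $\ge$ in place of $=$. By \eqref{hopf}, such a pair has $v^p,u^q\in\Ld$. As in \cite[Lemma 3.1]{BN}, the iterates
\begin{equation}\label{iter}
u_0=0,\qquad v_n=\G[u_n^q+\la\nu],\qquad u_{n+1}=\G[v_n^p+\la\mu]
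\end{equation}
increase and stay below every supersolution. So if there is a supersolution, they converge to the minimal solution $(\uu,\uv)$. This applies to every $\la<\la^*$. If $\la>0$, then $\uu,\uv\ge c\de^s$. Any other solution $(u,v)$ satisfies $u-\uu=\G[v^p-\uv^p]$ and $v-\uv=\G[u^q-\uu^q]$. Both differences are nonzero, so \eqref{hopf} gives
\begin{equation}\label{gap}
u\ge\uu+c\de^s,\qquad v\ge\uv+c\de^s.
\end{equation}
In the rest of this section $pq>1$. Hence $q>1$, $\kappa>1$ and $p\le\kappa\le q$.

\begin{lemma}\label{l:star}
We have $\la^*<\infty$, and \eqref{S} is solvable for $\la=\la^*$.
\end{lemma}

\begin{proof}
Given a solution, let $a=\|u^q+\la\nu\|_\de$ and $b=\|v^p+\la\mu\|_\de$. By \eqref{hopf}, $v\ge ca\de^s$ and $u\ge cb\de^s$. Hence $b\ge ca^p$ and $a\ge cb^q$, so that $a,b\le C(N,s,p,q,\Om)$. This bounds $\la$. The minimal solutions increase with $\la$, and monotone convergence gives a solution at $\la^*$.
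\end{proof}

If $\kappa<N_s$, Lemma \ref{l:power}(i) applies with $t=p$ and $\theta=\frac{p+1}{q+1}$, because $p-\theta=\kappa-1$. Thus $\G[W^p]^q\le CW^\kappa$, and Lemma \ref{l:power}(ii) yields
\begin{equation}\label{comp}
\G\big[\G[W^p]^q\big]\le\eps W+C_\eps\de^s\qquad\text{for }W=\G[\omega],\ \omega\in\Mp,\ \eps>0.
\end{equation}

\begin{proof}[Proof of Remark \ref{r:pos}]
If $\G[\mu+\nu]$ is bounded and $1/p<b<q$, the constant pair $(\eps,\eps^b)$ is a supersolution when first $\eps$ and then $\la$ are chosen small. Next let $\kappa<N_s$. The condition $\G[\mu]^q\in\Ld$ is clearly necessary, and it holds for $q<N_s$ by Lemma \ref{l:power}. Under this condition put $W=\G[\G[\mu]^q+\nu]$, $v=\eps W$ and $u=\G[v^p+\la\mu]$. By \eqref{comp} and \eqref{hopf}, $\G[u^q+\la\nu]\le C(\eps^{pq}+\la^q+\la)W$. This is at most $v$ when first $\eps$ and then $\la$ are small.
\end{proof}

\begin{lemma}\label{l:conv}
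Let $0\le w_0,w_1\in L^q(\Om,\de^s)$ and $y_t=\G[((1-t)w_0+tw_1)^q+\la\nu]$. For a.e. $x$, the function $t\mapsto y_t(x)^p$ is convex on $[0,1]$. Moreover $2y_{1/2}^p<y_0^p+y_1^p$ wherever $y_0\ne y_1$.
\end{lemma}

\begin{proof}
By Minkowski's inequality, $t\mapsto y_t(x)^{1/q}$ is convex. Compose it with the increasing and strictly convex function $\tau\mapsto\tau^{pq}$.
\end{proof}

\begin{lemma}\label{l:room}
Let $0\le\la<\la^*$. There are $\vartheta\in(0,1)$ and positive functions $\hat u,\hat v\in L^1(\Om)$ such that
\begin{equation}\label{room}
\uu\le\G[\hat v^p+\la\mu]\le\vartheta\hat u,\qquad \uv\le\G[\hat u^q+\la\nu]\le\vartheta\hat v.
\end{equation}
If $p=q$, then in addition $\G[\hat u^q]\le\hat u$.
\end{lemma}

\begin{proof}
Let $(u^*,v^*)$ solve \eqref{S} with parameter $\la^*$. Fix $b\in(1/p,q)$, and take $\tau<1$ so close to $1$ that $\la\le\min\{\tau^{pb},\tau^q\}\la^*$. The pair $(\hat u,\hat v)=(\tau u^*,\tau^bv^*)$ satisfies the upper bounds in \eqref{room} with $\vartheta=\max\{\tau^{pb-1},\tau^{q-b}\}$. It is therefore a supersolution, and the lower bounds follow.

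Let $p=q$. Where $\G[(u^*)^p]>u^*$ we have $v^*>u^*$. So Lemma \ref{l:mp}, with $e=(u^*)^p-(v^*)^p$ and $\omega=\la^*\mu$, gives $\G[(u^*)^p]\le u^*$. Hence $\G[\hat u^q]\le\tau^qu^*\le\hat u$.
\end{proof}

\begin{proposition}\label{p:stab}
Let $0<\la<\la^*$. For every measurable $\psi\ge0$,
$$p\int\uv^{p-1}\G[\psi]^2\le\vartheta\int\frac{\psi^2}{q\,\uu^{q-1}}.$$
\end{proposition}

\begin{proof}
Let $W=\hat u-\uu>0$ and $Z=\G[q\uu^{q-1}W]$. Apply Lemma \ref{l:conv} with $w_0=\uu$ and $w_1=\hat u$, and compare the derivative at $t=0$ with the chord. This gives $p\uv^{p-1}Z\le\hat v^p-\uv^p$, so
$$\G[p\uv^{p-1}Z]\le\vartheta\hat u-\uu\le\vartheta W.$$
By the Cauchy-Schwarz inequality, $\G[\psi]^2\le Z\,\G[\psi^2/(q\uu^{q-1}W)]$. Multiply by $p\uv^{p-1}$, integrate, and use the symmetry of $G$.
\end{proof}

\section{Uniqueness}

This section contains the proof of Theorem \ref{t:uniq}.

\subsection{The case $pq\le1$}
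We use a sweeping argument. Let $(u,v)$ be a solution with $\la>0$. Since $p\le1$, Lemma \ref{l:power}(i) gives $u\le\uu+\G[v^p]\le\uu+Cv^p$. Hence $u^q\le(1+\eps)\uu^q+C_\eps(1+v)$. Applying $\G$ and Lemma \ref{l:power}(ii), we get $v\le(1+\eps)\uv+\eps v+C_\eps\de^s$. Consequently
\begin{equation}\label{sweep}
v\le t'\uv+C(t')\de^s\qquad\text{for every }t'>1.
\end{equation}
As $\uv\ge c\de^s$, there is a least $t\ge1$ with $v\le t\uv$.

Suppose $t>1$. Then $u\le t^p\uu$, with strict inequality if $\mu\ne0$. Therefore $t\uu^q-u^q+(t-1)\la\nu$ is a nonzero nonnegative measure, and \eqref{hopf} gives $v\le t\uv-c\de^s$. A suitable convex combination of this inequality and \eqref{sweep}, with $1<t'<t$, contradicts the minimality of $t$. So $v=\uv$ and $u=\uu$. This proves (i).

\subsection{The threshold}
As in Martel \cite{M}, we show that two solutions would allow us to increase $\la$. Let $pq>1$ and $\la=\la^*>0$, and suppose there is a solution $(u_1,v_1)\ne(\uu,\uv)$. Put
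$$w=\tfrac12(\uu+u_1),\qquad v=\G[w^q+\la\nu],\qquad w'=\G[v^p+\la\mu],\qquad u=\tfrac12(w+w').$$
By \eqref{gap} and Lemma \ref{l:conv}, $2v^p<\uv^p+v_1^p$, so $w-w'\ge c\de^s$. Hence
\begin{equation}\label{strict}
u\ge\G[v^p+\la\mu]+c\de^s,\qquad v\ge\G[u^q+\la\nu]+c\de^s.
\end{equation}
In case (ii), $(u,v)$ is then a supersolution for a parameter larger than $\la^*$, which is impossible.

In case (iii), let $M\ge1$ and $0<\eps\le1/M$. Set $v_\eps=(1+M\eps)v$ and $u_\eps=\G[v_\eps^p+(1+\eps)\la\mu]$. Then $u_\eps\le u+\eps u+CM\eps\G[v^p]\le Cu$, with constants depending only on $p$. By the mean value theorem and Young's inequality,
$$u_\eps^q\le u^q+C_0\eps\big(u^q+M^q\G[v^p]^q\big),\qquad C_0=C_0(p,q)\ge1.$$
Take $M=2C_0$. By \eqref{comp}, $M^q\G[\G[v^p]^q]\le v+C\de^s$. Together with \eqref{strict} this gives, for small $\eps$,
$$\G[u_\eps^q+(1+\eps)\la\nu]\le(1+C_0\eps)(v-c\de^s)+C_0\eps(v+C\de^s)\le v_\eps.$$
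So $(u_\eps,v_\eps)$ is a supersolution for $(1+\eps)\la^*$, again a contradiction. \qed

\section{Construction of a second solution below the critical hyperbola}

Throughout this section $pq>1$, $0\le\la<\la^*$ and \eqref{sub} holds. Put
$$q'=\frac{q+1}q,\qquad p_0=\min\{p,1\},\qquad p_1=\max\{p,1\},$$
and note that $1+p_0>q'$. Condition \eqref{sub} reads $\frac1{q'}-\frac1{p+1}<\frac{2s}N$. By \eqref{G1} and Young's inequality, $\G:L^{q'}(\Om)\to L^{p+1}(\Om)$ is a norm limit of operators with bounded kernels, hence compact.

\subsection{The dual functional}
Omitting the variable $x$, define for $t\ge0$
$$h(t)=(\uv+t)^p-\uv^p,\quad k(t)=(\uu+t)^q-\uu^q,\quad H(t)=\int_0^th,\quad\Psi(t)=\int_0^tk^{-1}.$$
Extend $h,k$ as odd functions and $H,\Psi$ as even functions. We seek a nonzero $w\ge0$ with
\begin{equation}\label{fix}
w=\G\big[h(\G[k(w)])\big].
\end{equation}
For $t\ge0$ and $0<\tau\le1$ we have $\tau^{q-1}k'(t)\le k'(\tau t)\le k'(t)$ and $\tau^{p_1}h(t)\le h(\tau t)\le\tau^{p_0}h(t)$. It follows that
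\begin{gather}
\tau^{1+p_1}H(t)\le H(\tau t)\le\tau^{1+p_0}H(t),\qquad\tau^2\Psi(t)\le\Psi(\tau t)\le\tau^{q'}\Psi(t),\label{e1}\\
H(t)\le th(t)\le(1+p_1)H(t),\qquad tk'(t)\le qk(t),\qquad t^{q+1}\le tk(t)\le2\Psi(k(t)).\label{e2}
\end{gather}
Since $\Psi(k(t))=\int_0^t\xi k'(\xi)\,d\xi$, we also have
\begin{equation}\label{e3}
\Psi(k(t))\le tk(t),\qquad\Psi(k(\tau t))\ge\tau^{q+1}\Psi(k(t)).
\end{equation}

Set
$$\CA(\psi)=\int\Psi(\psi),\qquad\CB(\psi)=\int H(\G[\psi]),\qquad J=\CA-\CB.$$
Let $Y=\{\psi:\CA(\psi)<\infty\}$, with the Luxemburg norm $\|\cdot\|$, and let $Y_+$ be its closed cone of nonnegative functions. We use standard facts on Musielak-Orlicz spaces (see \cite{Mu}). By \eqref{e1}, $Y$ is a Banach space, $\CA\in C^1(Y)$, and
\begin{equation}\label{norm}
\min\{\|\psi\|^2,\|\psi\|^{q'}\}\le\CA(\psi)\le\max\{\|\psi\|^2,\|\psi\|^{q'}\}.
\end{equation}
The analogous facts hold for the space $L^H$ defined by $H$. The space $Y$ contains $L^\infty(\Om)$, since $\Psi(t)\le|t|^{q'}$. If $\psi=k(w)\in Y_+$, then
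\begin{equation}\label{emb}
\int w^{q+1}\le2\CA(\psi),\qquad w^q\le\psi\le C(\uu^q+w^q).
\end{equation}
In particular $Y\subset\Ld$.

\begin{lemma}\label{l:pic}
Let $(u,v)$ be a positive supersolution of \eqref{S}. For every measurable $\phi\ge0$,
$$\int v^{p-1/q}\,\G[\phi]^{q'}\le\int\phi^{q'}.$$
\end{lemma}

\begin{proof}
H\"older's inequality gives $\G[\phi]^{q'}\le\G[u^q]^{1/q}\,\G[\phi^{q'}/u]\le v^{1/q}\,\G[\phi^{q'}/u]$. So the left side is at most $\int\G[v^p]\phi^{q'}/u\le\int\phi^{q'}$.
\end{proof}

\begin{lemma}\label{l:B}
For $0\le\phi\in L^{q'}(\Om)$ we have $\CB(\phi)\le C\big(\|\phi\|_{L^{q'}}^{1+p_0}+\|\phi\|_{L^{q'}}^{1+p}\big)$. If $\phi_n\ge0$ and $\phi_n\rightharpoonup0$ in $L^{q'}(\Om)$, then $\CB(\phi_n)\to0$.
\end{lemma}

\begin{proof}
If $p\le1$ or $\la=0$, then $H(t)\le|t|^{p+1}$, and both claims follow from the compactness of $\G$. Otherwise $H(t)\le C(\uv^{p-1}t^2+|t|^{p+1})$. With $a=\frac{p-1}{p-1/q}\in(0,1)$ we have $\uv^{p-1}t^2=(\uv^{p-1/q}t^{q'})^a(t^{p+1})^{1-a}$ for $t\ge0$. H\"older's inequality and Lemma \ref{l:pic} give
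$$\int\uv^{p-1}\G[\phi]^2\le\|\phi\|_{L^{q'}}^{aq'}\,\|\G[\phi]\|_{L^{p+1}}^{(1-a)(p+1)}.$$
The two exponents are positive and add up to $2$, so both claims follow again.
\end{proof}

The next lemma separates a compact part of $\CB$ from a part which is controlled by stability.

\begin{lemma}\label{l:key}
There are $\vartheta_1<1$ and $C>0$ such that, for all $\psi=k(w)\in Y_+$,
$$\CB(\psi)\le\vartheta_1\CA(\psi)+C\CB(w^q),\qquad\int h(\G[\psi])\G[\psi]\le\vartheta_1\int w\psi+C\CB(w^q).$$
\end{lemma}

\begin{proof}
If $\la=0$, then $\psi=w^q$ and the claim is trivial. Let $\la>0$ and $\eps\in(0,1)$. Write $\psi_1=\psi\one_{\{w\le\eps\uu\}}$, $\psi_2=\psi-\psi_1$ and $z_i=\G[\psi_i]$. Then $\psi_2\le C_\eps w^q$ and $\psi_1\le(1+C\eps)q\uu^{q-1}w$. Also $\psi_1\le C\eps\uu^q$, so $z_1\le C\eps\uv$. Hence $h(t)\le(1+C\eps)p\uv^{p-1}t$ for $0\le t\le z_1$.

Let $F(t)$ denote either $2H(t)$ or $th(t)$. By Proposition \ref{p:stab},
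$$\int F(z_1)\le(1+C\eps)\,p\int\uv^{p-1}z_1^2\le(1+C\eps)\vartheta\int w\psi.$$
Since $z_1+z_2\le\max\{(1+\eps)z_1,(1+\eps^{-1})z_2\}$, the growth bounds on $h$ and $H$ give
$$F(\G[\psi])\le(1+C\eps)F(z_1)+C_\eps H(\G[w^q]).$$
Choose $\eps$ small, and recall that $\int w\psi\le2\CA(\psi)$.
\end{proof}

By \eqref{emb} and Lemmas \ref{l:B} and \ref{l:key}, $\G:Y\to L^H$ is bounded. Hence $J\in C^1(Y)$, and
$$J'(\psi)\xi=\int\big(k^{-1}(\psi)-\G[h(\G[\psi])]\big)\xi.$$

\subsection{Mountain pass geometry}
We call $\{\psi_n\}\subset Y_+$ a \emph{Palais-Smale sequence} if $J(\psi_n)$ converges and there are $\eps_n\to0$ with
\begin{equation}\label{PS}
J'(\psi_n)(\xi-\psi_n)\ge-\eps_n\|\xi-\psi_n\|\qquad\text{for all }\xi\in Y_+.
\end{equation}
We use Szulkin's theorem \cite[Theorem 3.2]{Sz} for the sum of $J$ and the indicator function of $Y_+$. It says the following. Suppose that every Palais-Smale sequence has a convergent subsequence, and that the conclusion of the next lemma holds. Then there is $\psi\in Y_+$ with $J(\psi)\ge\alpha$ and $J'(\psi)(\xi-\psi)\ge0$ for all $\xi\in Y_+$.

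\begin{lemma}\label{l:geo}
We have $J(0)=0$. There are $\varrho,\alpha>0$ such that $J(\psi)\ge\alpha$ for all $\psi\in Y_+$ with $\|\psi\|=\varrho$, while $J(\psi_0)\le0$ for some $\psi_0\in Y_+$ with $\|\psi_0\|>\varrho$.
\end{lemma}

\begin{proof}
By \eqref{emb} and Lemmas \ref{l:B} and \ref{l:key},
$$J\ge(1-\vartheta_1)\CA-C\CA^{(1+p_0)/q'}-C\CA^{(1+p)/q'}\quad\text{on }Y_+.$$
Both exponents exceed $1$, so \eqref{norm} provides $\varrho$ and $\alpha$. For the constant function $t>0$ we have $\CA(t)\le Ct^{q'}$, while $\liminf_{t\to\infty}t^{-p-1}\CB(t)>0$ by Fatou's lemma. Thus $J(t)\to-\infty$.
\end{proof}

\subsection{Palais-Smale sequences}

\begin{proposition}\label{p:PS}
Let $\psi_n=k(w_n)$ be a Palais-Smale sequence. Along a subsequence, $w_n$ converges a.e. to a solution $w\ge0$ of \eqref{fix} with $k(w)\in Y$. If $w=0$, this subsequence of $\{\psi_n\}$ converges to $0$ in $Y$.
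\end{proposition}

\begin{proof}
{\bf Step 1:} The sequence is bounded. The curve $\psi_n^t=k(tw_n)$, $0<t\le1$, is $C^1$ in $Y$ by dominated convergence. Its derivative $\xi_n^t=w_nk'(tw_n)$ satisfies $0\le\xi^t_n\le q\psi_n$. Lemma \ref{l:conv}, with $w_0=\uu$ and $w_1=\uu+w_n$, gives $h(\G[\psi_n^t])\le t\,h(\G[\psi_n])$. Therefore, by \eqref{PS},
$$\frac d{dt}J(\psi_n^t)=\int\big(tw_n-\G[h(\G[\psi_n^t])]\big)\xi_n^t\ge tJ'(\psi_n)\xi_n^t\ge-q\eps_n\|\psi_n\|.$$
Integration over $[t,1]$ gives $J(\psi_n^t)\le C+q\eps_n\|\psi_n\|$. On the other hand, Lemma \ref{l:key}, \eqref{e1}, \eqref{e3} and the inequality $w_n^q\le\psi_n$ yield
$$J(\psi_n^t)\ge(1-\vartheta_1)t^{q+1}\CA(\psi_n)-Ct^{q(1+p_0)}\CB(\psi_n).$$
Here $\CB(\psi_n)\le\CA(\psi_n)+C$ and $q(1+p_0)>q+1$. Fixing a small $t$, we obtain $\CA(\psi_n)\le C+C\eps_n\|\psi_n\|$. By \eqref{norm}, $\{\psi_n\}$ is bounded in $Y$.

\smallskip
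{\bf Step 2:} Passage to the limit. By \eqref{emb}, $\{w_n\}$ is bounded in $L^{q+1}(\Om)$, and $\{\psi_n\}$ is bounded and uniformly integrable in $\Ld$. Along a subsequence, $\G[\psi_n]\to z$ a.e. We have
$$h(\G[\psi_n])\le C\big(\uv^p+\G[w_n^q]^p\big),$$
and $\G[w_n^q]$ is bounded in $L^{p+1}(\Om)$. By Vitali's theorem, $h(\G[\psi_n])\to h(z)$ in $\Ld$. So $S_n:=\G[h(\G[\psi_n])]$ converges in $L^1(\Om)$ to $w:=\G[h(z)]$.

In \eqref{PS} take $\xi=\psi_n+\one_{\{S_n>w_n\}}$, and then $\xi=\psi_n-\min\{\psi_n,1\}\one_{\{w_n>S_n\}}$. We get
$$\int(S_n-w_n)^+\to0,\qquad\int(w_n-S_n)^+\min\{\psi_n,1\}\to0.$$
Since $\psi_n\ge((w_n-S_n)^+)^q$, it follows that $w_n\to w$ in measure, and a.e. along a subsequence. Then $\psi_n\to k(w)$ in $\Ld$, so $z=\G[k(w)]$ and \eqref{fix} holds. Fatou's lemma gives $k(w)\in Y$.

\smallskip
{\bf Step 3:} Suppose $w=0$. Then $w_n^q\rightharpoonup0$ in $L^{q'}(\Om)$, so $\CB(w_n^q)\to0$ by Lemma \ref{l:B}. Taking $\xi=0$ in \eqref{PS} and using Lemma \ref{l:key}, we obtain
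$$\int w_n\psi_n\le\int h(\G[\psi_n])\G[\psi_n]+o(1)\le\vartheta_1\int w_n\psi_n+o(1).$$
By \eqref{e3}, $\CA(\psi_n)\to0$, and so $\|\psi_n\|\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:var} completed}
Suppose that \eqref{fix} has no nonzero solution with $k(w)\in Y_+$. By Proposition \ref{p:PS}, every Palais-Smale sequence then has a subsequence tending to $0$. Szulkin's theorem gives a critical point $\psi\in Y_+$ with $J(\psi)\ge\alpha$. The constant sequence $\psi_n=\psi$ is a Palais-Smale sequence, so $\psi=0$, a contradiction.

Hence such a solution $w$ exists, and $(u,v)=(\uu+w,\uv+\G[k(w)])$ is a second weak solution of \eqref{S}. Relation \eqref{energy} follows from \eqref{e2} and the symmetry of $G$.

Now let $\G[\mu+\nu]$ be bounded. Each iterate in \eqref{iter} is bounded, and $y_n:=\G[u_n^q]\le\vartheta\hat v$. Lemma \ref{l:pic}, for the pair $(\hat u,\hat v)$ and $\phi=u_n^q$, together with $u_n\le u_{n+1}$, gives
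$$\vartheta^{-(p-1/q)}\int y_n^{p+1}\le\int u_n^{q+1}\le\int y_nv_n^p+C\int u_n^q\le\int(y_n+C)^{p+1}+C\int u_n^q.$$
As $\vartheta^{-(p-1/q)}>1$, the integrals $\int u_n^{q+1}$ are bounded. Thus $\uu$, and hence $u$, lies in $L^{q+1}(\Om)$.

We finish with the usual bootstrap, based on the Hardy-Littlewood-Sobolev inequality. Suppose $u\in L^{1/a}(\Om)$ with $0<a\le\frac1{q+1}$. Put $b=qa-\frac{2s}N$ and $a'=pb-\frac{2s}N$. By \eqref{sub}, $b<\frac1{p+1}$. If $b\le0$ or $a'\le0$, one of $v,u$ lies in $L^t(\Om)$ for every $t<\infty$, and then both are bounded. Otherwise $v\in L^{1/b}(\Om)$ and $u\in L^{1/a'}(\Om)$, where
$$a-a'\ge\frac{2s(p+1)}N-\frac{pq-1}{q+1}>0$$
by \eqref{sub}. So the first alternative occurs after finitely many steps. \qed

\section{Construction of singular solutions}

In this section $0\le\la<\la^*$ and $\kappa\ge N/\ga$. The latter condition implies $pq>1$ and is equivalent to
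\begin{equation}\label{serrin}
q(p\ga-2s)\ge N.
\end{equation}
For $p=q$ it reads $p\ga\ge N$. We call a constant \emph{structural} if it depends only on $N,s,p,q,\Om$.

\subsection{The building block}
Fix $\Lambda>0$ and $\theta\in(0,1]$. For $d>0$ and $0<r\le d/2$, put $m=\Lambda d^N$, $B=B(0,d/2)$ and
$$V=m(r+|x|)^{-\ga}\one_B,\qquad U=\begin{cases}\one_B\,\I[V^p]&\text{if }p<q,\\ V&\text{if }p=q.\end{cases}$$
Both functions are radial and nonincreasing.

\begin{lemma}\label{l:block}
For small $d$ there is $r=r(d)\in(0,d/2)$ such that $\int U^q=\theta m$. With this choice, as $d\to0$:

(i) $U^q\le C\theta m(r+|x|)^{-N}$, with a structural constant $C$;

(ii) if $p<q$, then $\int V^p=o(m)$ and $V^p\le Cm|x|^{-N}$;

(iii) $\int U=o(m)$, and $U(0),V(0)\to\infty$.
\end{lemma}

\begin{proof}
Write $\rho=r+|x|$. If $p<q$, integration over $\{|y|<\max\{r,|x|\}\}$ shows that
\begin{equation}\label{low}
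U(x)\ge c\rho^{2s}V(x)^p.
\end{equation}
The integral $\int U^q$ is continuous in $r$. For $r=d/2$ it is $o(m)$, since then $V\le C\Lambda d^{2s}$. For fixed $d$ it tends to $\infty$ as $r\to0$. This follows from \eqref{low} and \eqref{serrin} if $p<q$, and from $p\ga\ge N$ if $p=q$. So $r(d)$ exists.

(i) We have $U(0)\le CU(x)$ for $|x|\le r$. This is clear if $p=q$. If $p<q$, we split the integral defining $U(0)$ at $|y|=r$ to get $U(0)\le Cr^{2s}V(0)^p+2^\ga U(x)$, and then use \eqref{low}. By monotonicity, $U(x)^q\max\{r,|x|\}^N\le C\int U^q$, which is (i).

(ii) If $p\le1$, then $\int V^p\le Cm^pd^{N-p\ga}=C\Lambda^pd^{N+2sp}$. Let $p>1$. By \eqref{low} and (i), $\rho^{2sq}V^{pq}\le Cm\rho^{-N}=C\rho^{-2s}V$ in $B$. Hence $V\le C\rho^{-\beta}$ with $\beta=\frac{2s(q+1)}{pq-1}$. For small $\eps>0$ we obtain
$$V^p=V^{1+\eps}V^{p-1-\eps}\le Cm^{1+\eps}|x|^{-\ga(1+\eps)-\beta(p-1-\eps)}.$$
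Since $p<q$, we have $\beta(p-1)<2s$, so this power of $|x|$ is locally integrable for small $\eps$. Thus $\int V^p\le Cm^{1+\eps}$. The pointwise bound follows from the integral bound by monotonicity.

(iii) We have $\int U\le Cd^{2s}\int V^p$ if $p<q$, and $\int U\le Cd^{2s}m$ if $p=q$. Then $\theta m\le U(0)^{q-1}\int U$ forces $U(0)\to\infty$. Finally, $U(0)\le Cd^{2s}V(0)^p$ if $p<q$.
\end{proof}

\subsection{The space of supersolutions}
Give $\Mp$ the topology in which $\omega_n\to\omega$ means $\int\xi\de^sd\omega_n\to\int\xi\de^sd\omega$ for all bounded continuous $\xi$ on $\Om$. This space is separable and completely metrizable. To a pair $f=(f_1,f_2)\in\Mp^2$ we associate
$$u=\G[f_1+\la\mu],\qquad v=\G[f_2+\la\nu].$$
Put $\chi=1$ if $p=q$, and $\chi=0$ if $p<q$. Let $X_0$ be the set of pairs of nonnegative functions $f_1,f_2\in\Ld$ such that
\begin{equation}\label{X0}
f_1=v^p+\chi\si,\qquad f_2=u^q+\si,\qquad\si\ge\eps u^q>0,
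\end{equation}
for some function $\si$, called the defect, and some $\eps>0$. The factor $\chi$ reflects Lemma \ref{l:block}: a block puts a negligible mass into the first equation if $p<q$, and the same mass into both equations if $p=q$.

The set $X_0$ is not empty. Indeed, let $\si=(1-\vartheta)\hat u^q$. By Lemma \ref{l:room}, $(\hat u,\hat v)$ is a supersolution of the system with data $(\la\mu+\chi\si,\la\nu+\si)$. The minimal solution of that system has $u\le\hat u$, so it gives a pair satisfying \eqref{X0}.

Let $X$ be the closure of $X_0$ in $\Mp^2$. Since $G(x,\cdot)$ is lower semicontinuous, $u(x)$ and $v(x)$ are lower semicontinuous functions of $f$ for each $x$. By Fatou's lemma, every $f\in X$ satisfies $f_1\ge v^p$ and $f_2\ge u^q$ as measures. For the same reason,
$$D(f):=\|f_1\|_\de+\|f_2\|_\de-\int(v^p+u^q)\de^s\ \ge0$$
is upper semicontinuous on $X$. If $D(f)=0$, then $f=(v^p,u^q)$, and $(u,v)$ is a weak solution of \eqref{S}. On $X_0$ we have $D(f)=(1+\chi)\int\si\de^s>0$.

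\subsection{Reduction of the defect}

\begin{proposition}\label{p:pert}
There is a structural constant $\theta_0\in(0,1)$ with the following property. For every $f\in X_0$ and every ball $O\Subset\Om$ there are $f'=f'_d\in X_0$, defined for small $d>0$, such that, as $d\to0$,
$$f'\to f,\qquad\limsup D(f')\le(1-\theta_0)D(f),$$
and the essential suprema over $O$ of the associated functions $u',v'$ tend to $\infty$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ with $\si\ge6\eps u^q$. Choose a compact set $K_0$ with $O\subset K_0\subset\Om$, and $\Lambda>0$, so that
$$\si_0:=\min\{\si/2,\Lambda\}\one_{K_0}\quad\text{satisfies}\quad\int\si_0\de^s\ge\frac14\int\si\de^s.$$
Let $K\subset\Om$ be a compact neighbourhood of $K_0$. The construction has two more parameters, $\theta\in(0,1]$ and $L>0$. They do not depend on $d$ and are fixed in Step 3. The symbol $o(1)$ denotes quantities tending to $0$ uniformly in $x$ as $d\to0$, with everything else fixed. We use repeatedly that $u,v\ge c\de^s$ for some $c=c(f)>0$.

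\smallskip
{\bf Step 1:} Definition of $f_2'$. Let $m,r,U,V$ be as in Lemma \ref{l:block}. Group the cubes of side $d$ centred at the points of $d\mathbb Z^N$ into cubes $Q$ of side $\ell d$, where $\ell=\lceil d^{-1/2}\rceil$. In each $Q$ select $\lfloor m^{-1}\int_Q\si_0\rfloor\le\ell^N$ lattice points. The rounding loses a total mass $O(\ell^{-N})$. So the set $Z_d$ of selected points satisfies
\begin{equation}\label{emp}
m\sum_{z\in Z_d}\xi(z)\to\int\si_0\,\xi\qquad\text{for all }\xi\in C(K).
\end{equation}
For small $d$ the disjoint balls $B_z=B(z,d/2)$ lie in $K$. Put
$$U_z=U(\cdot-z),\qquad V_z=V(\cdot-z),\qquad F=u^q+v^p,\qquad e_z=\min\{U_z^q,F\}.$$
By Lemma \ref{l:block}(iii), $\sum U_z\to0$ in $L^1(\Om)$. Since $F\in L^1(K)$, dominated convergence gives $\eta_d:=(\sum\int e_z)^{1/2}\to0$. Remove from $Z_d$ the points with $\int e_z>\eta_dm$. There are at most $\eta_d/m$ of them, so \eqref{emp} remains true.

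Define
$$g_z=\frac{U_z^q}{2\theta}+\frac{m}{2|B(z,r)|}\one_{B(z,r)},$$
and let $\bU,\bV,g,e$ be the sums of $U_z,V_z,g_z,e_z$ over the remaining points. Each $g_z$ has mass $m$. Hence $g\to\si_0$ and $\bU^q\to\theta\si_0$ weakly on $K$, while $e=\min\{\bU^q,F\}\to0$ in $L^1(\Om)$. Set
$$f_2'=f_2-\si_0+g+Le,\qquad y=\G[f_2'-f_2],\qquad v'=v+y.$$
Then $f_2'\ge0$ and $f_2'\to f_2$.

By Lemma \ref{l:block}(i), $g_z$ and $e_z$ are at most $Cm(r+|x-z|)^{-N}$, with $C$ structural. So Lemma \ref{l:near} gives $\G[g_z]\le CV_z$ and $\G[e_z]\le C\eta_d^{2s/N}V_z$ in $B_z$. For small $d$, \eqref{G1} gives $G(x,x')\ge c|x-x'|^{-\ga}$ on $B_z\times B_z$. The second term of $g_z$ therefore yields $\G[g_z]\ge cV_z$ in $B_z$. Adding the contributions from outside the balls, by Lemma \ref{l:far}, we obtain
\begin{equation}\label{Gg}
\G[g]\le\G[\si_0]+C\bV+o(1)\de^s,\qquad\G[e]\le o(1)(\bV+\de^s),
\end{equation}
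and, with structural constants $c_1,C_1$,
\begin{equation}\label{y}
c_1\bV-o(1)\de^s\le y\le C_1\bV+o(1)\de^s.
\end{equation}

\smallskip
{\bf Step 2:} Definition of $f_1'$. We find $f_1'\in\Ld$ such that $u':=\G[f_1'+\la\mu]$ has the following properties. First,
\begin{equation}\label{f1}
f_1'=v'^p+\chi(f_2'-u'^q),\qquad f_1'-f_1-\chi(f_2'-f_2)\to0\ \text{ in }\Ld.
\end{equation}
Second, for every $\tau\in(0,1]$ and all sufficiently small $d$,
\begin{equation}\label{u'}
\max\{(1-o(1))u,\ c_2\bU\}\le u'\le(1+\tau)u+C(\tau)\bU.
\end{equation}
Here $c_2\le1$ is structural, and $C(\tau)$ depends only on $\tau$ and $N,s,p,q,\Om$.

\emph{Case $p<q$.} Take $f_1'=v'^p$. By \eqref{y},
$$\max\{(1-o(1))v^p,\ c_1^p\bV^p\}\le v'^p\le(1+\tau/2)v^p+C(\tau)\bV^p.$$
By Lemma \ref{l:block}(ii), $\bV^p\to0$ in $L^1(\Om)$. As $\tau$ is arbitrary, \eqref{f1} follows. Lemma \ref{l:far}, \eqref{G1} and the definition of $U$ give $c\bU\le\G[\bV^p]\le C\bU+o(1)\de^s$ with structural $c,C$. This proves \eqref{u'}.

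\emph{Case $p=q$.} Now $\bU=\bV$. Put $\tilde u=u+y$. By \eqref{y},
\begin{equation}\label{ut}
(1-o(1))u+c_1\bU\le\tilde u\le(1+o(1))u+C_1\bU.
\end{equation}
We shall correct $\tilde u$ so as to absorb the error
$$R=(v'^p-v^p)-(\tilde u^p-u^p).$$
For $a\ge0$, $b\in\R$ and $\tau'>0$ one has the elementary inequality of Brezis-Lieb type
$$\big||a+b|^p-a^p-|b|^p\big|\le\tau'(a^p+|b|^p)+C_{\tau'}\min\{a^p,|b|^p\}.$$
We apply it with $b=y$ and $a=u,v$. Since $|y|^p\le C\bU^p+o(1)$ and $\bU^p\le2g$, we get
$$|R|\le C\tau'(F+g)+C_{\tau'}(e+o(1)).$$
By \eqref{X0}, $u\ge\G[v^p+6\eps u^p]$, so $\G[F]\le Cu$. By \eqref{Gg} and \eqref{ut}, $\G[F+g+1]\le C\tilde u$ and $\G[e]\le o(1)\tilde u$, with $C$ independent of $d$ and $\tau'$. As $\tau'$ is arbitrary,
\begin{equation}\label{R}
\G[|R|]\le o(1)\tilde u,\qquad R\to0\ \text{ in }\Ld.
\end{equation}

For $\zeta\in L^1(\Om)$ let $T\zeta$ be its truncation to $[-\tilde u,\tilde u]$, and put $\Gamma(\zeta)=(\tilde u+T\zeta)^p-\tilde u^p$. Then $|\Gamma(\zeta)|\le C\tilde u^p\in\Ld$. So the map $\zeta\mapsto\G[R-\Gamma(\zeta)]$ is continuous on $L^1(\Om)$ and has relatively compact range. By Schauder's theorem it has a fixed point $\zeta$.

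Where $\zeta>\G[|R|]$ we have $\Gamma(\zeta)\ge0$. Lemma \ref{l:mp}, applied to the function $R-|R|-\Gamma(\zeta)$ and the zero measure, gives $\zeta\le\G[|R|]$. In the same way $-\zeta\le\G[|R|]$. By \eqref{R}, $|\zeta|\le o(1)\tilde u$, so $T\zeta=\zeta$ for small $d$. Moreover $\Gamma(\zeta)\to0$ in $\Ld$, because $\tilde u^p$ is bounded in that space.

Set $f_1'=v'^p+f_2'-(\tilde u+\zeta)^p$. Since $f_1=v^p+f_2-u^p$, we have
$$f_1'-f_1=(f_2'-f_2)+R-\Gamma(\zeta).$$
Hence $u'=u+y+\zeta=\tilde u+\zeta=(1+o(1))\tilde u$. Now \eqref{f1} and \eqref{u'} follow from \eqref{R} and \eqref{ut}.

\smallskip
{\bf Step 3:} The pair $f'=(f_1',f_2')$ lies in $X_0$. On $\{\bU\ge u\}$, \eqref{u'} with $\tau=1$ gives $u'^q\le C_2\bU^q$, with a structural $C_2\ge1$. On $\{\bU<u\}$ we have $e=\bU^q$. There, \eqref{u'} with a small $\tau=\tau(\eps,q)$ gives $u'^q\le(1+\eps)u^q+L_0e$, where $L_0$ depends only on $\eps$ and $N,s,p,q,\Om$. Thus
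$$u'^q\le(1+\eps)u^q+C_2\bU^q+L_0e\qquad\text{in }\Om.$$
Neither $C_2$ nor $L_0$ depends on $\theta$ or $L$. We may therefore fix $\theta=\frac1{4C_2}$ and $L=2L_0$. Since $f_2-\si_0\ge u^q+\si/2\ge(1+\eps)^2u^q$, we obtain for small $d$
$$f_2'\ge(1+\eps)^2u^q+2C_2\bU^q+2L_0e\ge(1+\eps)u'^q.$$
Together with \eqref{f1}, this shows that $f'\in X_0$ and $f'\to f$.

\smallskip
{\bf Step 4:} The gain. By \eqref{u'} and the identity $\max\{a,b\}=a+b-\min\{a,b\}$,
$$u'^q\ge(1-o(1))u^q+c_2^q\bU^q-e.$$
Since $\int f_2'\de^s\to\int f_2\de^s$ and $\int\bU^q\de^s\to\theta\int\si_0\de^s$, it follows that
$$\limsup_{d\to0}\int(f_2'-u'^q)\de^s\le\int\si\de^s-c_2^q\theta\int\si_0\de^s\le(1-\theta_0)\int\si\de^s,$$
where $\theta_0=c_2^q\theta/4$ is structural.

Finally, $\si_0>0$ a.e. in $O$, so by \eqref{emp} some ball $B_z$ lies in $O$ for small $d$. We have $u'\ge c_2\bU$ and $v'\ge c_1\bV$, and $U,V$ are continuous at $0$. The last assertion thus follows from Lemma \ref{l:block}(iii).
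\end{proof}

\subsection{Proof of Theorem \ref{t:sing} completed}
Let $\mathcal U$ be a nonempty open subset of $X$, and let $\iota$ be the infimum of $D$ on $\mathcal U\cap X_0$. Proposition \ref{p:pert} gives $\iota\le(1-\theta_0)\iota$, so $\iota=0$. Hence the open sets $\{D<1/j\}$, $j\in\mathbb N$, are dense in $X$.

Let $O\Subset\Om$ be a ball with rational centre and radius, and let $j\in\mathbb N$. The sets
$$\{f\in X:u\le j\text{ a.e. in }O\},\qquad\{f\in X:v\le j\text{ a.e. in }O\}$$
are closed by lower semicontinuity. They have empty interior by Proposition \ref{p:pert}.

By Baire's theorem, $X$ contains a dense $G_\delta$ set on which $D=0$ and $u,v$ are essentially unbounded in every ball. Proposition \ref{p:pert} also shows that $X$ has no isolated point. This $G_\delta$ set is therefore a nonempty Polish space without isolated points, and it has the cardinality of the continuum. Its elements satisfy $f=(v^p,u^q)$, so they give distinct weak solutions. \qed

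\subsection{Proof of Theorem \ref{t:main} completed}
The assertions on $\la^*$ and on the minimal solution were proved in Section 3. Let $0\le\la<\la^*$. If \eqref{sub} holds, Theorem \ref{t:var} gives a second solution. If \eqref{sub} fails, then
$$1-\frac1\kappa=\frac{pq-1}{q(p+1)}>\frac{pq-1}{(p+1)(q+1)}=1-\frac1{p+1}-\frac1{q+1}\ge\frac{2s}N.$$
Thus $\kappa>\frac N{N-2s}$, and Theorem \ref{t:sing} applies. The strict ordering is \eqref{gap}. \qed

\end{document}
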